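\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\Pspace}{\ensuremath{\mathsf{Pspace}}}
\newcommand{\QCSP}{\ensuremath{\mathrm{QCSP}}}
\newcommand{\CSP}{\ensuremath{\mathrm{CSP}}}
\newcommand{\DC}{\ensuremath{\mathrm{DC}}}
\renewcommand{\phi}{\varphi}

\title{QCSP on Tournaments with Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Quantified Constraint Satisfaction Problem $\QCSP(H)$ is \Pspace-complete for every reflexive tournament $H$ whose initial or final strongly connected component has more than one vertex. These problems were previously known to be \NP-hard, and all other reflexive tournaments are known to give problems in \NL. We then allow an arbitrary set of loops. For strongly connected tournaments we obtain an explicit dichotomy between \NL\ and \Pspace-complete. For all remaining tournaments, apart from one explicit family that we leave open, we show that $\QCSP(H)$ is in \PP, \NP-complete or \Pspace-complete.
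\end{abstract}

\section{Introduction}

An instance of the \emph{Quantified Constraint Satisfaction Problem} $\QCSP(H)$, for a fixed finite structure $H$, is a sentence built from atoms by conjunction and both quantifiers. The question is whether it holds on $H$. Without universal quantifiers this is $\CSP(H)$, which is always in \PP\ or \NP-complete \cite{Bu17,Zh20}. No comparable classification is known for the QCSP. Zhuk and Martin \cite{ZM20} found templates that are complete for $\mathsf{coNP}$, $\mathsf{DP}$ and $\Theta_2^{\mathsf P}$. Zhuk \cite{Zh24} later added $\Pi_2^{\mathsf P}$ to this list, and proved that every finite template gives a problem that is in $\Pi_2^{\mathsf P}$ or is \Pspace-complete. An \NP-hardness proof therefore leaves a good deal undecided.

Among tournaments, the irreflexive ones were classified by \DJ api\'c, Markovi\'c and Martin \cite{DMM17}. Larose, Markovi\'c, Martin, Paulusma, Smith and \v{Z}ivn\'y \cite{LMMPSZ22} treated the reflexive ones. They proved membership in \NL\ when the initial and final strongly connected components are single vertices, and \NP-hardness in all other cases. They asked whether \NP-hardness can be raised to \Pspace-completeness, and what happens for tournaments of \emph{mixed type}, where only some vertices have loops. To our knowledge both questions have remained open. For mixed type, the CSP with constants is covered by the work of Wires \cite{Wi15}.

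We answer the first question in full: \emph{the QCSP of a reflexive tournament is in \NL\ if both end components are single vertices, and is \Pspace-complete otherwise} (Theorem~\ref{t-reflexive}). We answer the second for all strongly connected tournaments (Theorem~\ref{t-strong}), and for all others outside one family (Theorem~\ref{t-general}); see Table~\ref{tab:context}. The dividing lines are governed by what we call a \emph{gate}: an edge of a component that is, within that component, the only edge leaving its tail and the only edge entering its head. A non-trivial end component without a gate always gives \Pspace-completeness. Every tournament in the family that we leave open has a gate in an end component.

\begin{table}[h]
\centering\small
\begin{tabular}{|p{3.9cm}|p{4.3cm}|p{5.3cm}|}
\hline
Tournaments & Earlier work on the QCSP & This paper\\
\hline
irreflexive & trichotomy \cite{DMM17} & \\
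\hline
reflexive & \NL\ or \NP-hard \cite{LMMPSZ22} & \NL\ or \Pspace-complete\\
\hline
mixed type, strongly connected & open & \NL\ or \Pspace-complete\\
\hline
mixed type, not strongly connected & open & \PP, \NP-complete or \Pspace-complete, except for one family\\
\hline
\end{tabular}
\caption{The QCSP on tournaments.}
\label{tab:context}
\end{table}

Section~\ref{s-hard} contains the hardness proofs. The argument of \cite{LMMPSZ22} passes to retracts and reduces from retraction problems, which lie in \NP. We pass instead to the quotient by the maximal modules, and show that, without a gate, polymorphisms become essentially unary there. This extends the result of Larose, Martin and Paulusma \cite{LMP19} on endo-trivial reflexive tournaments. Two ingredients of the proof have precedents. Isolating the identity in a digraph of maps is an idea used in \cite{La06,KLP24}. Determining the value of a tuple from an in-neighbour and an out-neighbour is used in \cite{DMM17,LMMPSZ22}. The reflexive case needs only Sections~\ref{s-gadget} and~\ref{s-nogate}.

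Section~\ref{s-easy} contains the upper bounds. They use homomorphisms from powers, a method due to Chen, Madelaine and Martin \cite{CMM15} and applied to partially reflexive graphs in \cite{Ma11}. The classification is assembled in Section~\ref{s-final}.

\section{Preliminaries}

Let $[k]=\{1,\ldots,k\}$. Digraphs are finite and may have loops. We write $x\to y$ for an edge, and $N^+(x)$ and $N^-(x)$ for the sets of out- and in-neighbours of $x$. A vertex is \emph{reflexive} if it has a loop and \emph{irreflexive} otherwise. Walks are directed, and we identify an induced subgraph with its vertex set. We write $X\Rightarrow Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. The \emph{dual} of a statement is obtained by reversing all edges. Reversal does not affect complexity.

In a \emph{tournament}, any two distinct vertices are joined by exactly one edge, and loops are arbitrary. Thus $x\to y\to x$ implies $x=y$. The strongly connected components of a tournament $H$, henceforth its \emph{components}, can be ordered as $H_1\Rightarrow\cdots\Rightarrow H_n$. The \emph{initial} component $H_1$ and the \emph{final} component $H_n$ are the \emph{end components}. A component is \emph{trivial} if it has one vertex. A loop is \emph{inner} if it does not lie in a non-trivial end component. We denote the irreflexive directed $3$-cycle by $\DC_3$.

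Every vertex of a strongly connected tournament on $m\geq3$ vertices lies on cycles of all lengths $3,\ldots,m$ \cite{Mo66}. Hence a strongly connected tournament other than $\DC_3$ or an irreflexive vertex is \emph{primitive}: for all large $L$, there is a walk of length $L$ from any vertex to any vertex. Direct products of primitive digraphs are primitive, and so strongly connected. A $k$-ary \emph{polymorphism} of $H$ is a homomorphism from the direct power $H^k$ to $H$.

We view an instance of $\QCSP(H)$ as a digraph on its variables, and its evaluation as a game between a universal and an existential player. The problem is always in \Pspace. We use the following known results.

\begin{theorem}[\cite{BBCJK09}]\label{t-galois}
If the relations $R_1,\ldots,R_m$ are preserved by all surjective polymorphisms of $H$, then the QCSP of $H$ expanded by $R_1,\ldots,R_m$ reduces to $\QCSP(H)$ in polynomial time.
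\end{theorem}

\begin{theorem}[\cite{DMM17}]\label{t-irreflexive}
Let $H$ be an irreflexive tournament. If $H$ has at most one cycle, then $\QCSP(H)$ is in \PP. Otherwise it is \NP-complete if both end components are trivial, and \Pspace-complete if not.
\end{theorem}

A \emph{majority} operation is a ternary operation that returns $x$ whenever two of its arguments equal $x$. The next lemma combines results of \cite{Ch08} and \cite{DK08}, as explained in \cite{LMMPSZ22}. It applies to single vertices and to $\DC_3$.

\begin{lemma}[\cite{Ch08,DK08}]\label{l-majority}
If a digraph $H$ has a majority polymorphism, then $\QCSP(H)$ is in \NL.
\end{lemma}

A \emph{module} of a tournament is a non-empty set $X$ such that every vertex $v\notin X$ satisfies $v\Rightarrow X$ or $X\Rightarrow v$. Let $S$ be a non-trivial strongly connected tournament, and call its maximal proper modules \emph{blocks}. The first part of the next lemma is the classical modular decomposition \cite{Ga67}.

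\begin{lemma}\label{l-blocks}
The blocks partition $S$. Let $P$ be the quotient tournament on the blocks, with a loop added at every vertex, and let $\pi:S\to P$ be the quotient map. Then $P$ is strongly connected, has at least three vertices, and has no modules other than singletons and $P$. Every homomorphism from $S$ to $P$ is constant or equals $\alpha\pi$ for an automorphism $\alpha$ of $P$.
\end{lemma}
\begin{proof}
The union of two intersecting proper modules $X,Y$ is a module. Suppose it is $S$, and take $x\in X\setminus Y$, say with $x\Rightarrow Y$. Then $X\Rightarrow S\setminus X$, contradicting strong connectivity. So the blocks partition $S$. The claims about $P$ follow, as a module of $P$ pulls back to a module of $S$.

The non-empty fibres of a homomorphism to a tournament are modules. For a non-constant homomorphism to $P$, each fibre thus lies in a block. There are at most $|P|$ fibres, so they are exactly the blocks.
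\end{proof}

The symbols $P$ and $\pi$ keep this meaning throughout. Since $P$ is strongly connected,
\begin{equation}\label{e-dominate}
\parbox{0.85\textwidth}{for every block there is a vertex with no in-neighbour in it, and for every vertex there is a block containing none of its in-neighbours.}
\end{equation}

A \emph{gate} of $S$ is an edge $b\to c$ with $N^+(b)=\{c\}$ and $N^-(c)=\{b\}$ in $S$. Then $b$ and $c$ are irreflexive, and the \emph{body} $M=S\setminus\{b,c\}$ satisfies $c\Rightarrow M\Rightarrow b$. The blocks are $M$, $\{b\}$ and $\{c\}$. For every edge $x\to y$ of $S$, we have $x=b$ if and only if $y=c$. In particular,
\begin{equation}\label{e-gate}
\parbox{0.85\textwidth}{if two vertices have a common out-neighbour in $S$, then both or neither of them equal $b$.}
\end{equation}
We call $S$ \emph{gated} if it has both a gate and a loop. The gate is then unique, since $M$ is the block containing the loops. A \emph{source} of $M$ is a vertex of $M$ with no in-neighbour in $M$, so it is irreflexive. A \emph{sink} of $M$ is defined dually.

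\begin{definition}\label{d-tame}
A reflexive vertex $o$ of a gated tournament $S$ is \emph{left-central} if $M$ has a source, or if there is a walk of length $2$ from $o$ to every vertex of $S$. It is \emph{right-central} if the dual condition holds, and \emph{central} if it is both.

A strongly connected tournament is \emph{tame} if it is trivial, or is $\DC_3$, or is gated and has a central vertex. We define \emph{left-tame} and \emph{right-tame} in the same way, using left-central and right-central vertices.
\end{definition}

\section{The Proof of the Pspace-Hard Cases}\label{s-hard}

In this section $H$ is a tournament whose initial component $S$ is non-trivial and is not $\DC_3$. Thus $S$ is primitive. We first give a criterion for hardness, and then verify it for components without and with a gate.

\subsection{The hardness criterion}\label{s-gadget}

\begin{lemma}\label{l-restrict}
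If $f$ is a $k$-ary surjective polymorphism of $H$, then $f(S^k)\subseteq S$ and $\pi f$ is not constant on $S^k$.
\end{lemma}
\begin{proof}
Every tuple of $H^k$ has an in-neighbour in $S^k$, and so is reachable from every tuple of $S^k$. Each $z\in S$ is a value of $f$. Hence $z$ is reachable from every vertex of $f(S^k)$, which gives $f(S^k)\subseteq S$. Also $z$ has an in-neighbour in $f(S^k)$. By~\eqref{e-dominate}, $f(S^k)$ is not contained in one block.
\end{proof}

Call $f$ \emph{projective} if there are $i\in[k]$ and an automorphism $\beta$ of $P$ with $\pi f(\bar x)=\beta\pi(x_i)$ for all $\bar x\in S^k$.

\begin{proposition}\label{p-criterion}
If every surjective polymorphism of $H$ is projective, then $\QCSP(H)$ is \Pspace-complete.
\end{proposition}
\begin{proof}
For $\rho\subseteq P^r$, define a relation $\hat\rho$ on $S$ as follows. It consists of the tuples $(\bar e,x_1,\ldots,x_r)$, with $\bar e=(e_p)_{p\in P}$, such that the map $\alpha:p\mapsto\pi(e_p)$ is an automorphism of $P$ and
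\[(\alpha^{-1}\pi(x_1),\ldots,\alpha^{-1}\pi(x_r))\in\rho .\]
Projective polymorphisms preserve $\hat\rho$. By Theorem~\ref{t-galois} we may use finitely many such relations in our reduction.

For $z\in H$ put $I(z)=\pi(N^-(z)\cap S)$. This set is non-empty, and equals $P$ if $z\notin S$. Let $\mathcal I$ be the family of inclusion-minimal sets among the $I(z)$ with $z\in S$. By~\eqref{e-dominate}, no block belongs to every $I(z)$, so $|\mathcal I|\geq2$. Fix $I_0\in\mathcal I$, name two vertices of $P$ as $0$ and $1$, and let $m=|P|$. Let $\nu$ consist of the tuples $(p_1,\ldots,p_m,v)$ such that $\{p_1,\ldots,p_m\}\in\mathcal I$, with $v=0$ if this set is $I_0$ and $v=1$ otherwise.

Let $\Psi$ be an instance of Quantified 3-SAT with at least one universal variable, in which every variable occurs in a clause. We build a sentence $\phi$ beginning with $\exists\bar e$. Each clause, regarded as a relation $\rho\subseteq\{0,1\}^3$ on its variables $\bar x$, becomes the atom $\hat\rho(\bar e,\bar x)$. Existential quantifiers are kept. Each quantifier $\forall x$ is replaced by $\forall z\,\exists y_1\cdots\exists y_m\,\exists x$, for new variables $z,y_1,\ldots,y_m$, and we add the atoms
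\[y_1\to z,\quad\ldots,\quad y_m\to z,\qquad \hat\nu(\bar e,y_1,\ldots,y_m,x).\]

Suppose $\Psi$ is true. The existential player chooses $\bar e$ so that $\alpha$ is the identity. Whatever value $z$ takes, $I(z)$ contains a member of $\mathcal I$. So she can choose the $y_j$ and $x$ to satisfy the added atoms. She treats $\pi(x)$ as the universal move in $\Psi$ and follows her winning strategy there.

Suppose $\Psi$ is false. We may assume that $\bar e$ determines an automorphism $\alpha$. If for some $z\in S$ the set $\alpha^{-1}(I(z))$ contains no member of $\mathcal I$, the universal player wins by playing $z$. Otherwise $\alpha^{-1}$ maps the family of supersets of members of $\mathcal I$ into itself. It then permutes this finite family, and so permutes its minimal members. Hence for every $I\in\mathcal I$ there is a $z$ with $\alpha^{-1}(I(z))=I$. By minimality, playing this $z$ forces $\{\alpha^{-1}\pi(y_j):j\in[m]\}=I$. The universal player can therefore force either value of $\alpha^{-1}\pi(x)$, and wins by following his strategy for $\Psi$.
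\end{proof}

\subsection{An initial component without a gate}\label{s-nogate}

For arbitrary maps $g,h:S\to P$, write $g\to h$ if $g(x)\to h(y)$ for every edge $x\to y$ of $S$.

\begin{lemma}\label{l-isolated}
If $\pi\to g\to\pi$, then $g=\pi$. If $S$ has no gate and $\pi\to g\to h\to\pi$, then $g=h=\pi$.
\end{lemma}
\begin{proof}
We begin with an observation and its dual.
\begin{itemize}
\item[(a)] Let $\pi\to g$, and let $g$ take the value $z$ somewhere on a block $p\neq z$. Then $r\to p$ implies $r\to z$ for all $r\in P\setminus\{p,z\}$. As $\{p,z\}$ is not a module, there is $q\notin\{p,z\}$ with $p\to q\to z$.
\item[(a$'$)] Let $h\to\pi$, and let $h$ take the value $z$ somewhere on a block $q\neq z$. Then $q\to r$ implies $z\to r$ for all $r\in P\setminus\{q,z\}$, and there is $p\notin\{q,z\}$ with $z\to p\to q$.
\end{itemize}
If $\pi\to g\to\pi$ and $g\ne\pi$, then (a) gives $p\to q\to z$, while (a$'$) applied to $g$ and the block $p$ gives $z\to q$. This is impossible, which proves the first claim.

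Now let $\pi\to g\to h\to\pi$. For distinct $p,q,z\in P$ we have the following.
\begin{itemize}
\item[(b)] If $g$ takes the value $z$ somewhere on $p$, and $p\to q\to z$, then $h$ equals $z$ on all of $q$. Indeed, for $w\in q$ we get $z\to h(w)$ from $g\to h$, and $h(w)\to z$ from $h\to\pi$.
\item[(b$'$)] Dually, if $h$ takes the value $z$ somewhere on $q$, and $z\to p\to q$, then $g$ equals $z$ on all of $p$.
\end{itemize}
By the first claim it suffices to show $g=\pi$. Suppose not. Applying (a), (b), (a$'$) and (b$'$) in turn, we find a $3$-cycle $z\to p\to q\to z$ such that $g$ equals $z$ on $p$ and $h$ equals $z$ on $q$.

Let $r\notin\{z,p,q\}$. By (a), $r\to p$ implies $r\to z$. By (a$'$), $r\to z$ implies $r\to q$. We claim that $r\to q$ implies $r\to p$. Otherwise $p\to r\to q$. If $r\to z$, then $h$ equals $z$ on $r$ by (b), and (a$'$) gives $z\to q$. If $z\to r$, then $g$ equals $z$ on $r$ by (b$'$), and (a) gives $p\to z$. Both conclusions are false, so the claim holds.

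Thus $\{z,p,q\}$ is a module, and so is all of $P$. An edge or loop inside the block $p$ would give $p\to z$, because $\pi\to g$. So $p$ consists of one irreflexive vertex, and dually so does $q$. The edge between these two vertices is a gate, a contradiction.
\end{proof}

Call a set $X$ of vertices of a digraph \emph{convex} if it contains every vertex that has both an in-neighbour and an out-neighbour in $X$.

\begin{lemma}\label{l-convex}
Suppose $S$ has a reflexive vertex $o$ and no gate, and let $k\geq2$. If $X\subseteq S^k$ is convex and contains every tuple with an entry $o$, then $X=S^k$.
\end{lemma}
\begin{proof}
Let $Y=S^k\setminus X$, and let $A^+=N^+(o)\setminus\{o\}$ and $A^-=N^-(o)\setminus\{o\}$ in $S$. A tuple with entries in both $A^+$ and $A^-$ has an in-neighbour and an out-neighbour with an entry $o$. So $Y$ is the union of $Y^+=Y\cap(A^+)^k$ and $Y^-=Y\cap(A^-)^k$. A tuple of $Y^+$ has the in-neighbour $\bar o=(o,\ldots,o)\in X$, so all its out-neighbours lie in $Y$. Dually, all in-neighbours of a tuple of $Y^-$ lie in $Y$.

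Suppose $Y\neq\emptyset$. Follow a walk from $Y^+$ to $\bar o$, or from $\bar o$ to $Y^-$. It contains an edge $\bar b\to\bar c$ with $\bar b\in Y^+$ and $\bar c\in Y^-$. For any such edge and any $c'\in N^+(b_1)$, the tuple $(c',c_2,\ldots,c_k)$ lies in $Y$, and so in $Y^-$ since $k\geq2$. Hence $N^+(b_1)\subseteq A^-$, and dually $N^-(c_1)\subseteq A^+$.

Apply the last inclusion also to the edge $\bar b\to(c',c_2,\ldots,c_k)$. We find that neither $c_1$ nor $c'$ has an in-neighbour in $A^-$. Both lie in $A^-$, so $c'=c_1$. Thus $N^+(b_1)=\{c_1\}$, and dually $N^-(c_1)=\{b_1\}$. This is a gate, a contradiction.
\end{proof}

The next proposition concerns $S$ alone.

\begin{proposition}\label{p-unary}
Let $S$ be a non-trivial strongly connected tournament with a loop and no gate. Every homomorphism $g:S^k\to P$ is constant or has the form $g(\bar x)=\alpha\pi(x_i)$, for some $i\in[k]$ and some automorphism $\alpha$ of $P$.
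\end{proposition}
\begin{proof}
We use induction on $k$. Lemma~\ref{l-blocks} is the case $k=1$. Let $k\geq2$ and let $o$ be reflexive. Fixing the $j$th argument of $g$ to $o$ gives a homomorphism $g^j:S^{k-1}\to P$, to which the inductive hypothesis applies.

If all $g^j$ are constant, they all have the value $g(\bar o)$. The fibre of this value is convex because $P$ is a tournament. So $g$ is constant by Lemma~\ref{l-convex}.

Otherwise, after permuting the arguments and composing with an automorphism, we have $g(x,o,\ldots,o)=\pi(x)$. For $\bar y\in S^{k-1}$ put $g_{\bar y}(x)=g(x,\bar y)$. An edge $\bar y\to\bar y'$ gives $g_{\bar y}\to g_{\bar y'}$. By Lemma~\ref{l-isolated}, the set $X=\{\bar y:g_{\bar y}=\pi\}$ is convex. We must show $X=S^{k-1}$.

If $k=2$, then $X$ is a convex subset of a tournament and hence a module. Lifting a $3$-cycle of $P$ through $\pi(o)$ gives $o\to y\to y'\to o$ with $\pi(y)\neq\pi(o)$. By Lemma~\ref{l-isolated}, $y\in X$. So $X$ meets two blocks, and $X=S$.

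If $k\geq3$, the inductive hypothesis and $g(x,o,\ldots,o)=\pi(x)$ force $g^j=\pi(x_1)$ for every $j\geq2$. So $X$ contains every tuple with an entry $o$, and Lemma~\ref{l-convex} applies.
\end{proof}

\begin{corollary}\label{c-nogate}
If $S$ has a loop and no gate, or if $S$ is irreflexive with at least four vertices, then $\QCSP(H)$ is \Pspace-complete.
\end{corollary}
\begin{proof}
In the first case, all surjective polymorphisms of $H$ are projective by Lemma~\ref{l-restrict} and Proposition~\ref{p-unary}. Apply Proposition~\ref{p-criterion}.

In the second case, let $S'$ be $S\Rightarrow\infty$ for a new irreflexive vertex $\infty$. By Theorem~\ref{t-irreflexive}, $\QCSP(S')$ is \Pspace-complete. An instance in which a universal variable has an out-edge is false on $S'$. In any other instance, delete the existential variables that have no out-edge, and restrict the remaining existential variables to $S$. This restriction is available on $H$ by Lemma~\ref{l-restrict} and Theorem~\ref{t-galois}.

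On $S'$, the deleted variables can take the value $\infty$ and the remaining existential variables cannot. A universal variable with a value outside $S$ constrains nothing, on $S'$ or on $H$. So the new sentence holds on $H$ exactly when the old one holds on $S'$.
\end{proof}

\subsection{An initial component with a gate}\label{s-gate}

Now let $S$ be gated, with gate $b\to c$ and body $M$. Fix a reflexive vertex $o_0$. For a tuple $\bar x$, let $B(\bar x)$ and $C(\bar x)$ be the sets of positions holding $b$ and $c$, respectively. For $U\subseteq[k]$, let $\bar b_U$ have $b$ on $U$ and $o_0$ elsewhere, and define $\bar c_U$ likewise. For a $k$-ary polymorphism $f$ of $S$ put
\[\mathcal F_f=\{U\subseteq[k]:f(\bar b_U)=b\}=\{U\subseteq[k]:f(\bar c_U)=c\}.\]
The two families agree because $\bar b_U\to\bar c_U$.

\begin{lemma}\label{l-family}
For $\bar x\in S^k$ we have $f(\bar x)=b$ if and only if $B(\bar x)\in\mathcal F_f$, and $f(\bar x)=c$ if and only if $C(\bar x)\in\mathcal F_f$. Moreover $\emptyset\notin\mathcal F_f$. If $\mathcal F_f$ contains every set that contains some fixed $i$, then $f$ is projective.
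\end{lemma}
\begin{proof}
Every vertex of $S$ other than $b$ has a common out-neighbour with $o_0$. So $\bar x$ and $\bar b_{B(\bar x)}$ have a common out-neighbour, and \eqref{e-gate} gives the first equivalence. The second is dual.

If $U,V\in\mathcal F_f$ were disjoint, a tuple with $B(\bar x)=U$ and $C(\bar x)=V$ would map to both $b$ and $c$. So $\emptyset\notin\mathcal F_f$. Under the last hypothesis, $\mathcal F_f$ therefore consists exactly of the sets containing $i$, and $\pi f(\bar x)=\pi(x_i)$.
\end{proof}

Let $M^\circ$ be the set of vertices that lie on a two-way infinite walk in $M$. Each of them has an in-neighbour and an out-neighbour in $M^\circ$, and a walk in $M$ with both ends in $M^\circ$ stays in $M^\circ$. Define the $k^j$-ary \emph{iterates} of $f$ by $f^{[1]}=f$ and
\[f^{[j+1]}(\bar x_1,\ldots,\bar x_{k^j})=f^{[j]}\bigl(f(\bar x_1),\ldots,f(\bar x_{k^j})\bigr).\]

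\begin{lemma}\label{l-collapse}
If a polymorphism $f$ of $S$ is not projective, then some iterate of $f$ is constant on tuples over $M^\circ$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l-family}, $f$ preserves $M$ and hence $M^\circ$, and each $i\in[k]$ lies in a set $U_i\notin\mathcal F_f$. An \emph{$i$-detour} is a walk $\bar x^0\to\bar x^1\to\bar x^2\to\bar x^3$ with both ends in $(M^\circ)^k$, in which the coordinates in $U_i$ pass through $b$ and $c$, and the other coordinates stay in $M^\circ$. The coordinates in $U_i$ may start and finish anywhere in $M^\circ$. By Lemma~\ref{l-family}, $f$ maps an $i$-detour into $M$, and therefore into $M^\circ$. This has two consequences.
\begin{itemize}
\item[(a)] Fix all arguments of $f$ but the $i$th in $M^\circ$, and let the $i$th range over $M^\circ$. The resulting values have a common out-neighbour in $M^\circ$. Indeed, $\bar x^1$ can be chosen independently of $x^0_i$.
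\item[(b)] The set $f((M^\circ)^k)$ lies in a single component $D$ of $M$. To see this, take $\bar x,\bar y\in(M^\circ)^k$. For each $j$, fix two walks of length $3k$ in $M^\circ$, one starting at $x_j$ and one ending at $y_j$. Perform an $i$-detour for $i=1,\ldots,k$. Coordinate $j$ follows its first walk until it first passes through the gate, and from then on always rejoins its second walk. We arrive at $\bar y$, so $f(\bar y)$ is reachable from $f(\bar x)$ in $M$.
\end{itemize}

Put $W_0=M^\circ$ and $W_{j+1}=f(W_j^k)$. These sets decrease, and each contains a reflexive vertex. Choose $r\geq1$ with $W_r=W_{r+1}$, and call this set $W$. Then $f^{[r]}$ maps the tuples over $M^\circ$ onto $W$, and also the tuples over $W$ onto $W$. The component $D$ has a loop, so it is primitive and $W\subseteq D\subseteq M^\circ$. Hence $W$ is the image of a power of $D$, and is strongly connected. It remains to show that $|W|=1$.

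Suppose not, and let $h$ be the restriction of $f^{[r+1]}$ to $W$. This is a surjective polymorphism of $W$. If one argument of $h$ ranges over $W$ and the others are fixed, the resulting values have a common out-neighbour \emph{in $W$}. To find it, use (a) for the inner copy of $f$ that varies, take any out-neighbours in $M^\circ$ of the other inner values, and apply $f^{[r]}$.

If $W$ has no gate, Proposition~\ref{p-unary} applied to $W$ provides an argument for which these values meet every block of $W$. This contradicts~\eqref{e-dominate}. If $W$ has a gate $b'\to c'$, then by~\eqref{e-gate} the truth of $h(\bar x)=b'$ is unaffected by changing one argument. So it does not depend on $\bar x$, contradicting surjectivity.
\end{proof}

\begin{proposition}\label{p-gated}
Let the initial component $S$ of $H$ be gated. If $S$ is not left-tame, or if $H=S$ and $S$ is not tame, then $\QCSP(H)$ is \Pspace-complete.
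\end{proposition}
\begin{proof}
By Proposition~\ref{p-criterion} we may assume that $H$ has a surjective polymorphism that is not projective. By Lemmas~\ref{l-restrict} and~\ref{l-collapse}, some iterate $g$ of it has a constant value $o\in M$ on tuples over $M^\circ$. The vertex $o$ is reflexive, and $g$ is again a surjective polymorphism of $H$.

Suppose $M$ has no source. Then the initial component $M_1$ of $M$ lies in $M^\circ$, and every vertex of $H$ except $c$ has an in-neighbour in $M_1$. So every vertex of $H$, including $c$, ends a walk of length $2$ that starts in $M_1$. Applying $g$ and using surjectivity, we get a walk of length $2$ from $o$ to every vertex of $S$.

Thus $o$ is left-central, whether or not $M$ has a source. If $H=S$, the dual argument shows that the same vertex $o$ is right-central. In either case the hypothesis is contradicted.
\end{proof}

\subsection{Tournaments without an inner loop}

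A left-tame initial component can still give hardness in combination with later components.

\begin{proposition}\label{p-noinner}
Let $H=H_1\Rightarrow\cdots\Rightarrow H_n$ have no inner loop, let $S=H_1$ be gated, and let $H_n$ be right-tame. If some component other than $S$ has an edge, then $\QCSP(H)$ is \Pspace-complete.
\end{proposition}
\begin{proof}
Let $f$ be a $k$-ary surjective polymorphism of $H$, and let $\mathcal F$ be the family of its restriction to $S$. Call $i\in[k]$ \emph{essential} if, for some $U\not\ni i$, exactly one of $U$ and $U\cup\{i\}$ lies in $\mathcal F$. By Lemmas~\ref{l-restrict} and~\ref{l-family}, $\mathcal F$ is non-empty and omits $\emptyset$. So there is an essential coordinate, and if there is only one then $f$ is projective. By Proposition~\ref{p-criterion} it suffices to prove that there is only one.

Let $i$ be essential with witness $U$. For $x\notin S$, let $\bar w(x)$ be $\bar c_U$ with its $i$th entry replaced by $x$. This tuple is a common out-neighbour of $\bar b_U$ and $\bar b_{U\cup\{i\}}$. Hence \eqref{e-gate} gives
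\begin{equation}\label{e-escape}
f(\bar w(x))\notin S .
\end{equation}

\emph{Case 1: $H_n$ has a loop.} Then $H_n$ is non-trivial and gated, with gate $b'\to c'$ say. By duality, $f$ preserves $H_n$ and has an essential coordinate $j$ for $H_n$, with a witness $V$. We show that $i=j$.

Suppose $i\neq j$. The tuples $\bar c'_V$ and $\bar c'_{V\cup\{j\}}$ over $H_n$ have the same $i$th entry. Let $x\in H_n$ be an in-neighbour of that entry. Then $\bar w(x)$ is a common in-neighbour of the two tuples, so $f(\bar w(x))\notin H_n$ by the dual of~\eqref{e-gate}. On the other hand, $\bar w(x)$ lies in a product of copies of $S$ and $H_n$, which is strongly connected and has a loop. So $f(\bar w(x))$ lies in a component with a loop, that is, in $S$ or $H_n$. This contradicts~\eqref{e-escape}.

\emph{Case 2: $H_n$ has no loop.} Let $R$ be the set of vertices that lie on a two-way infinite walk in $H\setminus S$. It is non-empty and irreflexive, and each of its vertices has an in-neighbour and an out-neighbour in $R$.

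For $x\in R$, let $e_i(x)$ be the value of $f$ on the tuple with $x$ in position $i$ and $o_0$ elsewhere. This tuple is an out-neighbour of $\bar w(x^-)$ for any in-neighbour $x^-\in R$ of $x$. So $e_i(x)\notin S$ by~\eqref{e-escape}. Therefore $e_i$ is an endomorphism of the irreflexive tournament $R$, and thus an automorphism.

Suppose $j\neq i$ is also essential. For $x,y\in R$, let $v$ be the value of $f$ on the tuple with $e_i^{-1}(x)$ in position $i$, with $e_j^{-1}(y)$ in position $j$, and with $o_0$ elsewhere. Since $o_0\Rightarrow R$, every in-neighbour in $R$ of $x$ or of $y$ is an in-neighbour of $v$. In particular $v\notin S$. Moving $x$ and $y$ along two-way infinite walks in $R$ shows that $v\in R$. Now choose $x$ of maximum in-degree in $R$, and choose $y\in R$ with $x\to y$. Then $v$ has larger in-degree in $R$ than $x$, a contradiction.
\end{proof}

\section{The Proof of the NL and NP Cases}\label{s-easy}

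Several algorithms below extract a subsentence by reachability tests. This preserves membership in \NL, since \NL\ is closed under complement.

\subsection{Tame components}

Call an instance \emph{one-sided} if no universal variable has an out-edge.

\begin{proposition}\label{p-tame}
Let $S$ be a strongly connected tournament. If $S$ is tame, then $\QCSP(S)$ is in \NL. If $S$ is left-tame, then its restriction to one-sided instances is in \NL.
\end{proposition}
\begin{proof}
By Lemma~\ref{l-majority} we may assume that $S$ is gated. Let $o$ be a left-central vertex, chosen central if $S$ is tame. Let $S_0$ consist of $b$, $c$ and $o$, together with the source $s$ and the sink $t$ of $M$ if these exist. In $S_0$ we have $x\to y$ exactly when
\[
(x=b\iff y=c),\qquad (x=t\implies y=b),\qquad (y=s\implies x=c),\qquad (x,y)\neq(c,b).
\]
Consider the majority operation that returns $o$ on three distinct arguments. It preserves each of these conditions, so $\QCSP(S_0)$ is in \NL. Sending $S\setminus S_0$ to $o$ is a surjective homomorphism from $S$ to $S_0$. Hence every instance true on $S$ is true on $S_0$. We prove the converse for the instances in the statement.

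Call $a\in S$ \emph{near} if there is a closed walk $o\to p_a\to q_a\to o$ with $a\in\{p_a,q_a\}$. Fix one such walk, and give $a$ the label $x_a=b$ if $a=p_a$, and $x_a=c$ otherwise. The vertices $o$, $b$ and $c$ are near. Call all vertices that are not near \emph{far}.

If $a$ is far and $a\to o$, then no walk of length $2$ leads from $o$ to $a$. So $s$ exists, and we put $x_a=s$. If $a$ is far and $o\to a$, we put $x_a=t$ if $t$ exists, and otherwise leave $a$ unlabelled. When $o$ is central, every vertex is labelled.

Let $\Lambda$ be the set of all maps from $S$ to $S_0$, and let $G=S_0^\Lambda$. For $a\in S$ and $x\in S_0$ put
\[
\bar z_a=(\lambda(a))_{\lambda\in\Lambda}\in G,\qquad U(a,x)=\{\lambda:\lambda(a)=x\},\qquad U_a=U(a,x_a),
\]
where $U_a$ is defined only for labelled $a$. For $a\neq a'$, the sets $U(a,x)$ and $U(a',x')$ intersect and neither contains the other. Also $B(\bar z_a)=U(a,b)$ and $C(\bar z_a)=U(a,c)$. Define $g:G\to S$ by the following rules.
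\begin{enumerate}
\item For near $a$, put $g(\bar w)=p_a$ if $B(\bar w)=U_a$, and $g(\bar w)=q_a$ if $C(\bar w)=U_a$.
\item For labelled far $a$, put $g(\bar w)=b$ if $B(\bar w)\supseteq U_a$, and $g(\bar w)=c$ if $C(\bar w)\supseteq U_a$.
\item For labelled far $a$, put $g(\bar z_a)=a$.
\item In all other cases put $g(\bar w)=o$.
\end{enumerate}
The rules do not conflict. Indeed, two disjoint sets cannot both contain a set of the form $U_a$, the sets $U_a$ are pairwise incomparable, and for far $a$ neither $U(a,b)$ nor $U(a,c)$ contains any of them. Note that $g(\bar z_a)=a$ for every labelled $a$.

For an edge $\bar w\to\bar w'$ of $G$ we have $B(\bar w)=C(\bar w')$ and $C(\bar w)\cap B(\bar w')=\emptyset$. Suppose first that rule~3 applies to neither end. If $B(\bar w)$ triggers rule~1 or~2, the image is $p_a\to q_a$ or $b\to c$. Otherwise $g(\bar w)$ is $o$, $c$ or some $q_a$, and $g(\bar w')$ is $o$, $b$ or some $p_a$. At least one of the two is $o$, as $C(\bar w)$ and $B(\bar w')$ are disjoint. So the image is again an edge.

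Next let $\bar w\to\bar z_a$, where $a$ is far and possibly unlabelled. Then $B(\bar w)=U(a,c)$ triggers no rule, and $\bar w$ is not of the form $\bar z_{a'}$. The set $C(\bar w)$ avoids $U(a,b)$, so it contains no $U_{a'}$ with $a'\neq a$. Hence $g(\bar w)\in\{o,c\}$. If $a\to o$, then $x_a=s$ and $C(\bar w)\supseteq U_a$, so $g(\bar w)=c$. In all cases $g(\bar w)\to a$. Dually, if $a$ is far and labelled and $\bar z_a\to\bar w$, then $a\to g(\bar w)$.

Thus $g$ is a homomorphism, and for every $a\in S$ it maps the in-neighbours of $\bar z_a$ to in-neighbours of $a$. An instance true on $S_0$ is true on $G$, by playing in each coordinate separately. On $S$, the existential player treats a universal move $a$ as the move $\bar z_a$ on $G$, and plays the images under $g$ of her responses. If $o$ is central, then $g(\bar z_a)=a$ for all $a$, and she wins. If the instance is one-sided, only the edges into universal variables need checking, and she wins as well.
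\end{proof}

\begin{corollary}\label{c-tail}
Let $H=H_1\Rightarrow\cdots\Rightarrow H_n$ with $n\geq2$. If $H_1$ is left-tame and each other component is an irreflexive vertex, then $\QCSP(H)$ is in \NL.
\end{corollary}
\begin{proof}
A true instance must be one-sided, because of $H_n$. Given a one-sided instance $\phi$, let $\phi'$ be its restriction to the variables that reach a universal variable or start a walk of length $n-1$. When the universal player stays in $H_1$, all these variables are forced into $H_1$. So if $\phi$ holds on $H$, then $\phi'$ holds on $H_1$.

Conversely, play a winning strategy for $\phi'$, treating universal values outside $H_1$ as arbitrary values in $H_1$. Send each remaining variable to $H_{n-j}$, where $j<n-1$ is the length of the longest walk starting at it. This satisfies all edges. Now apply Proposition~\ref{p-tame}.
\end{proof}

\subsection{Tournaments with an inner loop}

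Let $\phi^-$ be the restriction of an instance $\phi$ to the variables that reach a universal variable. Let $\phi^+$ be its restriction to the variables reachable from a universal variable. Both include the universal variables themselves. For a universal variable $z$, let $K_z$ be its strongly connected component in $\phi$.

\begin{lemma}\label{l-split}
Let $H=H_1\Rightarrow\cdots\Rightarrow H_n$, with $n\geq2$, have an inner loop. Then $\phi$ holds on $H$ if and only if
\begin{itemize}
\item[(a)] no universal variable reaches another, and each universal $z$ is quantified before all other variables of $K_z$;
\item[(b)] $\phi^-$ holds on $H_1$ and $\phi^+$ holds on $H_n$; and
\item[(c)] for each universal $z$ and each $a\in H$, some homomorphism from $K_z$ to $H$ sends $z$ to $a$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $\phi$ holds. No walk leads from $H_n$ to $H_1$, and $K_z$ must be mapped into a single component. This gives (a). For (b), let the universal player stay in $H_1$, or in $H_n$. Condition (c) is immediate.

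Conversely, assume (a)--(c), and let $\ell$ be a vertex with an inner loop. Then $H_1\Rightarrow\ell\Rightarrow H_n$. The existential player runs winning strategies for $\phi^-$ on $H_1$ and for $\phi^+$ on $H_n$. In each of these games she replaces a universal value outside the relevant component by an arbitrary value inside it.

Variables only in $\phi^-$ take their values from the first game, and variables only in $\phi^+$ from the second. Variables in neither take the value $\ell$. By (a), the variables in both are those of the sets $K_z$, and the value $a$ of $z$ is known when they are played. For these she uses the first game if $a\in H_1$, the second if $a\in H_n$, and a homomorphism from (c) otherwise.

An edge that leaves a variable only in $\phi^-$ is satisfied: its head either takes its value from the same game, or has the value $\ell$, or has a value outside $H_1$. Dually, so is an edge that enters a variable only in $\phi^+$. Every other edge lies inside one $K_z$ or joins two variables with value $\ell$.
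\end{proof}

\begin{proposition}\label{p-inner}
Let $H=H_1\Rightarrow\cdots\Rightarrow H_n$, with $n\geq2$, have an inner loop. Let $H_1$ be left-tame and $H_n$ right-tame. If some component is an irreflexive vertex, then $\QCSP(H)$ is in \NL. If $H_1$ and $H_n$ are tame, then $\QCSP(H)$ is in \PP\ or is \NP-complete.
\end{proposition}
\begin{proof}
Condition (a) of Lemma~\ref{l-split} can be tested in \NL. If some component is an irreflexive vertex, then (c) says that each $K_z$ is a single variable without a loop. Given (a) and (c), the sentence $\phi^-$ is one-sided, and $\phi^+$ has the dual property. So (b) is in \NL\ by Proposition~\ref{p-tame} and its dual.

Now suppose that no component is an irreflexive vertex, and that $H_1$ and $H_n$ are tame. Then (b) is again in \NL, and every vertex of $H$ lies on a closed walk of length $3$. If some component is $\DC_3$, then (c) says exactly that each $K_z$ has a homomorphism to $\DC_3$, which can be tested in polynomial time.

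Otherwise all components are primitive. Write $H_{(a)}$ for the component of $a$. Let $\Pi$ be the digraph $\prod_{a\in H}H_{(a)}$, with an additional unary relation containing only the vertex $r=(a)_{a\in H}$. Condition (c) says that each $K_z$ has a homomorphism to $\Pi$ sending $z$ to $r$. Hence $\QCSP(H)$ reduces to $\CSP(\Pi)$.

Conversely, take an instance of $\CSP(\Pi)$. Identify all variables in the unary relation to a single variable $z$, which is a new variable if there are none. Add a new path of length $L$ from $z$ to each variable, and another one back. Here $L$ is large enough that any two vertices of a component of $H$ are joined by a walk of length $L$. Quantify $z$ universally, and then all other variables existentially. This sentence holds on $H$ exactly when, for each $a$, the original instance maps to $H_{(a)}$ with $z\mapsto a$. So $\QCSP(H)$ and $\CSP(\Pi)$ are polynomial-time equivalent, and the CSP dichotomy \cite{Bu17,Zh20} completes the proof.
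\end{proof}

\section{Final results and remarks}\label{s-final}

We begin with the exact form of the dichotomy of \cite{LMMPSZ22}.

\begin{theorem}\label{t-reflexive}
Let $H$ be a reflexive tournament. If both end components of $H$ are trivial, then $\QCSP(H)$ is in \NL. Otherwise it is \Pspace-complete.
\end{theorem}
\begin{proof}
The first statement is from \cite{LMMPSZ22}. For the second, we may assume by duality that the initial component is non-trivial. It is reflexive and so has no gate. Apply Corollary~\ref{c-nogate}.
\end{proof}

In the next two theorems the loops may be placed anywhere.

\begin{theorem}\label{t-strong}
Let $H$ be a strongly connected tournament. If $H$ is tame, then $\QCSP(H)$ is in \NL. Otherwise it is \Pspace-complete.
\end{theorem}
\begin{proof}
The tame case is Proposition~\ref{p-tame}. If $H$ is not tame, then it is irreflexive with at least four vertices, or has a loop and no gate, or is gated without a central vertex. Apply Corollary~\ref{c-nogate} or Proposition~\ref{p-gated}.
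\end{proof}

\begin{theorem}\label{t-general}
Let $H=H_1\Rightarrow\cdots\Rightarrow H_n$ be a tournament with $n\geq2$ and at least one loop. If $H_1$ is not left-tame or $H_n$ is not right-tame, then $\QCSP(H)$ is \Pspace-complete. Otherwise the following hold.
\begin{enumerate}
\item If $H$ has no inner loop, then $\QCSP(H)$ is in \NL\ when only one component has an edge, and is \Pspace-complete otherwise.
\item If $H$ has an inner loop and some component is an irreflexive vertex, then $\QCSP(H)$ is in \NL.
\item If $H$ has an inner loop and $H_1$ and $H_n$ are tame, then $\QCSP(H)$ is in \PP\ or is \NP-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Corollary~\ref{c-nogate}, Proposition~\ref{p-gated} and their duals. In case~1 we may assume by duality that $H_1$ is non-trivial and has a loop. Being left-tame, it is gated, and Corollary~\ref{c-tail} or Proposition~\ref{p-noinner} applies. Cases 2 and~3 are Proposition~\ref{p-inner}.
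\end{proof}

The \NP-complete outcome in case~3 does occur. Place an irreflexive strongly connected tournament $X$ with at least four vertices between two reflexive vertices. The digraph $\Pi$ in the proof of Proposition~\ref{p-inner} is then a power of $X$, so $\CSP(\Pi)$ is \NP-hard by \cite{BHM88}. Thus neither the dichotomy of Theorem~\ref{t-reflexive} nor that of Theorem~\ref{t-strong} extends to all tournaments, unless \NP\ equals \NL\ or \Pspace.

We have not obtained a classification of all tournaments. Theorems~\ref{t-irreflexive}, \ref{t-strong} and~\ref{t-general} leave exactly those $H=H_1\Rightarrow\cdots\Rightarrow H_n$, with $n\geq2$, for which all of the following hold:
\begin{itemize}
\item $H$ has an inner loop, and no component is an irreflexive vertex;
\item $H_1$ is left-tame and $H_n$ is right-tame, but at least one of them is not tame.
\end{itemize}
An example is the gated tournament whose body is the reflexive tournament on two vertices, followed by one reflexive vertex. Lemma~\ref{l-split} still applies to this family. The obstacle is that a universal variable may lie on cycles of $\phi^-$, so that $\phi^-$ is neither one-sided nor arbitrary. We do not know whether a complexity other than \PP, \NP-complete and \Pspace-complete arises there.

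The question from \cite{LMMPSZ22} about reflexive semicomplete digraphs also remains open. Our proofs rely on the absence of double edges from Lemma~\ref{l-blocks} onwards.

\end{document}
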